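\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\LD}{\mathcal D}
\newcommand{\LT}{\mathcal T}
\newcommand{\LE}{\mathcal E}
\newcommand{\LW}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\LK}{\mathcal K}
\newcommand{\Sol}{\mathsf S}
\newcommand{\Mob}{\mathsf M}
\newcommand{\Par}{\mathsf P}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\HH}{\mathsf H}
\newcommand{\I}{\mathsf I}
\newcommand{\bb}{\mathfrak b}
\newcommand{\rr}{\mathfrak r}
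\newcommand{\ee}{\mathrm e}
\newcommand{\ud}{\mathrm d}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\SLE}{\mathrm{SLE}}

\begin{document}
\title{Classification of positive solutions and resonant Ward identities\\ for multi-chordal SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Locally commuting Schramm--Loewner evolutions (SLE) correspond to positive solutions of the chordal Belavin--Polyakov--Zamolodchikov (BPZ) equations. Chen, Huang and Wu recently computed the dimensions of the underlying linear spaces. We classify the positive solutions themselves. For every $\kappa\in(0,8]$ and every spectral parameter $\lambda\ge0$, they form a simplicial cone, whose extreme rays are indexed by sign sequences and obey a simple fusion rule. This determines all locally commuting $n$-chordal $\SLE_\kappa$ for $\kappa\le8$. For $\kappa>8$ and $\lambda>0$ the cone is not polyhedral, already for two points.

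We also extend the linear classification from $\kappa\le8$ to all $\kappa>0$. At the resonant values $\kappa=4k$ we find the Jordan form of the dilation operator in terms of Verlinde numbers. With $2N$ points, the M\"obius-covariant solutions form a space of Catalan dimension for every $\kappa>0$. With an odd number $n$ of points, they exist exactly for $\kappa=6,10,\ldots,2n+4$, and we compute their dimension.
\end{abstract}

\tableofcontents

\section{Introduction}
Several Schramm--Loewner evolutions (SLE) can share a domain only if their joint law does not depend on the order in which they are grown. Dub\'edat~\cite{Dub07} showed that the drifts must then be the logarithmic derivatives of a positive solution of the Belavin--Polyakov--Zamolodchikov (BPZ) equations; see also~\cite{BBK05}. The classification of commuting SLEs therefore has two parts. One has to find the linear spaces cut out by the BPZ equations and the Ward identities, and one has to decide which of their elements are positive.

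Both parts are understood for M\"obius-covariant solutions with $2N$ points and $\kappa\in(0,8)$. Under a power-law bound, Flores and Kleban~\cite{FK15} proved that the dimension is the Catalan number $\Cat_N$. The pure partition functions form a basis~\cite{KP16}. Their positivity was proved with SLE techniques~\cite{PW19,Wu20,AHSY26,FLPW24}, and they are the extremal partition functions. At $\kappa=8$, positive solutions come from uniform spanning trees~\cite{LPW25}.

Following the radial analysis in~\cite{HW26}, Chen, Huang and Wu~\cite{CHW26} dropped M\"obius covariance and the growth bound, and computed the dimensions of the spaces selected by successive Ward identities. Their work leaves two questions open. It does not describe the set of positive solutions. It also does not treat the values $\kappa>8$ at which two scaling exponents coincide, nor the third Ward identity for $\kappa>8$. In this article we answer the first question for $\kappa\le8$, and the second in full.

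\paragraph*{Chordal BPZ system.}
Let $\kappa>0$, $\bb=(6-\kappa)/(2\kappa)$ and $\X_n=\{x\in\R^n:x_1<\cdots<x_n\}$. For $\lambda\in\R$, let $\Sol_n^{(\lambda)}$ be the space of real $C^2$ functions on $\X_n$ such that
\begin{equation}\label{BPZ}
\LD_j\Z:=\frac\kappa2\partial_j^2\Z+\sum_{\ell\ne j}\Big(\frac{2\,\partial_\ell\Z}{x_\ell-x_j}-\frac{2\bb\,\Z}{(x_\ell-x_j)^2}\Big)=\frac\lambda\kappa\Z,\qquad 1\le j\le n.
\end{equation}
We set $\Sol_0^{(\lambda)}=\R$. The three Ward operators are
\[
\LT=\sum_j\partial_j,\qquad \LE=\sum_jx_j\partial_j,\qquad \LW=\sum_j(x_j^2\partial_j+2\bb x_j).
\]
The first Ward identity $\kappa\LT\Z=\nu\Z$ selects the subspace $\Sol_n^{(\lambda;\nu)}$. The second one, $\kappa\LE\Z=\xi\Z$, selects $\Sol_n^{(0;0;\xi)}\subset\Sol_n^{(0;0)}$. Put $\Par_n=\{n,n-2,\ldots\}\cap[0,n]$ and
\[
\B_{n,p}=\binom n{(n-p)/2}-\binom n{(n-p)/2-1},\qquad \xi_p=p\big(p+2-\tfrac\kappa2\big)-n\big(3-\tfrac\kappa2\big),
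\]
with $\B_{n,p}=0$ for $p>n$. We recall from~\cite[Theorems~1.1--1.3]{CHW26} that $\dim\Sol_n^{(\lambda)}=2^n$, that $\dim\Sol_n^{(0;0)}=\sum_{p\in\Par_n}\B_{n,p}$, that there is no positive solution for $\lambda<0$, and that $\dim\Sol_n^{(0;0;\xi_p)}=\B_{n,p}$ for $\kappa<8$. Our results are as follows.
\begin{itemize}
\item Theorem~\ref{thm::cone} describes all nonnegative solutions of~\eqref{BPZ} for $\kappa\in(0,8]$. Corollary~\ref{cor::SLE} lists the commuting SLEs.
\item Theorem~\ref{thm::second} gives $\dim\Sol_n^{(0;0;\xi)}$ and the Jordan form of $\LE$ for every $\kappa>0$.
\item Theorem~\ref{thm::third} gives the dimension of the M\"obius-covariant solution space for every $\kappa>0$ and every $n$.
\end{itemize}
All proofs start from the first-order system of Knizhnik--Zamolodchikov (KZ) type found in~\cite{CHW26}. We combine it with a maximum principle for the first result, and with its monodromy for the other two.

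\subsection{Positive solutions}
For $\sigma\in\{\pm1\}^n$, write $p(\sigma)=\sum_j\sigma_j$. We call $\sigma$ a \emph{ballot sequence} if all its partial sums are nonnegative. There are $\B_{n,p}$ ballot sequences with $p(\sigma)=p$, and they encode the link patterns with $p$ unpaired points. Define
\[
\Sigma_n=\begin{cases}
\{\pm1\}^n,&\text{if }\lambda>0;\\
\{\text{ballot sequences}\},&\text{if }\lambda=0\text{ and }\kappa<8;\\
\{\text{ballot sequences with }p(\sigma)>0\},&\text{if }\lambda=0\text{ and }\kappa=8.
\end{cases}
\]
We say that $j$ is a \emph{descent} of $\sigma$ if $(\sigma_j,\sigma_{j+1})=(+1,-1)$. In this case $\sigma/j$ denotes $\sigma$ with these two entries deleted. Note that $\sigma\in\Sigma_n$ if and only if $\sigma/j\in\Sigma_{n-2}$. Finally, set
\[
g(s)=s^{1-8/\kappa}\quad\text{if }\kappa<8,\qquad g(s)=\log(\ee+1/s)\quad\text{if }\kappa=8.
\]

\begin{theorem}\label{thm::cone}
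Fix $\kappa\in(0,8]$ and $\lambda\ge0$. For each $n\ge1$ there are linearly independent, strictly positive solutions $\Z_\sigma\in\Sol_n^{(\lambda)}$, $\sigma\in\Sigma_n$, such that
\begin{equation}\label{cone}
\big\{\Z\in\Sol_n^{(\lambda)}:\Z\ge0\big\}=\Big\{\sum_{\sigma\in\Sigma_n}c_\sigma\Z_\sigma:\ c_\sigma\ge0\Big\}.
\end{equation}
\begin{itemize}
\item We have $\Z_\sigma\in\Sol_n^{(\lambda;\nu)}$ with $\nu=p(\sigma)\sqrt{2\lambda}$. When $\lambda=0$, we have $\Z_\sigma\in\Sol_n^{(0;0;\xi_{p(\sigma)})}$. In particular, for $\lambda=0$ positivity forces translation invariance.
\item Let $x_j,x_{j+1}\to z\in(x_{j-1},x_{j+2})$, put $s=x_{j+1}-x_j$, and let $\ddot x$ denote the other $n-2$ points. Then, with $\Z_\emptyset=1$,
\begin{equation}\label{fusionrule}
\frac{\Z_\sigma(x)}{s^{2/\kappa}g(s)}\longrightarrow
\begin{cases}\Z_{\sigma/j}(\ddot x),&\text{if $j$ is a descent of $\sigma$};\\0,&\text{otherwise}.\end{cases}
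\end{equation}
\end{itemize}
\end{theorem}

By~\cite{Dub07} and~\cite[Proposition~A.1]{CHW26}, drifts $b_1,\ldots,b_n$ define a \emph{locally weak commuting} $n$-chordal $\SLE_\kappa$ exactly when $b_j=\kappa\partial_j\log\Z$ for a positive $\Z$ in some $\Sol_n^{(\lambda;\nu)}$. They define a \emph{locally commuting} one exactly when $\Z$ lies in some $\Sol_n^{(0;0;\xi)}$. The drifts determine $\Z$ up to a constant factor, so Theorem~\ref{thm::cone} gives the following list.

\begin{corollary}\label{cor::SLE}
Fix $n\ge2$ and $\kappa\in(0,8]$. The locally weak commuting $n$-chordal $\SLE_\kappa$ are parametrized bijectively by the disjoint union of the following closed simplices.
\begin{itemize}
\item For each $\lambda>0$ and $\rr\in\{0,\ldots,n\}$, the convex hull of the $\binom n\rr$ functions $\Z_\sigma$ with $p(\sigma)=n-2\rr$.
\item For $\lambda=0$, the convex hull of all $\Z_\sigma$, $\sigma\in\Sigma_n$.
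\end{itemize}
The locally commuting ones form the faces of the last simplex on which $p(\sigma)$ is constant. There is one such face, with $\B_{n,p}$ vertices, for each $p\in\Par_n$, except that $p=0$ is absent at $\kappa=8$.
\end{corollary}

We prove Theorem~\ref{thm::cone} in Section~\ref{sec::positive}. The coefficients $c_\sigma$ are obtained by collapsing neighboring points, as in~\cite{FK15,KP16}, and then taking a limit at infinity. These functionals are visibly nonnegative on nonnegative solutions. The main step is the converse. We derive it from a maximum principle for the generator of Dyson Brownian motion, in which the KZ system controls multiple collisions. No SLE estimate is used.

Some of the functions $\Z_\sigma$ are known. For $\lambda=0$, $\kappa<8$ and $p(\sigma)=0$, they are the pure partition functions, and this face of the cone is the known case recalled above. For $\lambda=0$ and general $p$, solutions indexed by link patterns are constructed in~\cite{Pel20} for irrational $\kappa$, and positive bases in~\cite[Proposition~B.3]{CHW26} for $\kappa\le4$. For $\lambda>0$, the paper~\cite{CHW26} gives a positive basis at $\kappa=4$, which does not generate the cone. Positive bases for $\kappa\le4$ are also constructed in~\cite{HW26}, which is mainly concerned with the radial system. For three M\"obius-covariant curves, Zhan~\cite{Zha26} deduces positivity from boundary values by an SLE martingale argument. To our knowledge, the cone had not been determined for any $\lambda>0$, and no positive basis of $\Sol_n^{(\lambda)}$ or $\Sol_n^{(0;0)}$ was known for general $n$ and $\kappa>4$.

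At $\kappa=8$ and $n=2N$, the authors of~\cite{CHW26} ask for a probabilistic meaning of the elements of $\Sol_n^{(0;0;\xi_0)}$ that are not M\"obius covariant. This space has dimension $\B_{n,2}$, so Corollary~\ref{cor::SLE} gives a local answer: it is spanned by partition functions of locally commuting $\SLE_8$.

\begin{remark}
The range $\kappa\le8$ in Theorem~\ref{thm::cone} is optimal. Let $\kappa>8$, $\lambda>0$, $n=2$, and put $a=\sqrt{2\lambda}/\kappa$ and $\beta=\frac12-\frac4\kappa>0$. Let $G(s)$ be the multiple of $s^\beta K_\beta(as)$ with $G(0+)=1$, where $K_\beta$ is the modified Bessel function. Then $G$ is positive and decreasing, and $G''+\frac8{\kappa s}G'=a^2G$. By~\eqref{renorm} below,
\[
(x_2-x_1)^{2/\kappa}\big(c_+\ee^{a(x_1+x_2)}+c_-\ee^{-a(x_1+x_2)}-c\,G(x_2-x_1)\big)
\]
solves~\eqref{BPZ}. For $c\ge0$, it is nonnegative if and only if $c_\pm\ge0$ and $c^2\le4c_+c_-$. So the cone is not polyhedral. We do not determine the cone for $\kappa>8$.
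\end{remark}

\subsection{Second Ward identity}
For $p<p'$ in $\Par_n$, we have $\xi_p=\xi_{p'}$ exactly when $\kappa=4k$ and $p+p'=2k-2$ for an integer $k\ge2$. For $0\le p\le k-2$, let $\A^{(k)}_{n,p}$ be the number of walks from $0$ to $p$ with $n$ steps $\pm1$ that stay in $\{0,\ldots,k-2\}$. This is the Verlinde number
\[
\A^{(k)}_{n,p}=\frac2k\sum_{j=1}^{k-1}\sin\frac{\pi j}k\,\sin\frac{\pi j(p+1)}k\,\Big(2\cos\frac{\pi j}k\Big)^n.
\]

\begin{theorem}\label{thm::second}
Fix $n\ge2$ and $\kappa>0$. Then
\[
\dim\Sol_n^{(0;0;\xi)}=\begin{cases}
\B_{n,p},&\text{if $\xi=\xi_p$ for exactly one $p\in\Par_n$};\\
\B_{n,p'}+\A^{(k)}_{n,p},&\text{if $\xi=\xi_p=\xi_{p'}$ with $p<p'$ in $\Par_n$, and $\kappa=4k$};\\
0,&\text{otherwise}.
\end{cases}
\]
In the second case, the operator $\kappa\LE$ on $\Sol_n^{(0;0)}$ has exactly $\B_{n,p}-\A^{(k)}_{n,p}>0$ Jordan blocks of size two with eigenvalue $\xi$. All other Jordan blocks have size one. In particular, $\Sol_n^{(0;0)}$ is spanned by homogeneous solutions if and only if the $\xi_p$ are distinct.
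\end{theorem}

We prove Theorem~\ref{thm::second} in Section~\ref{subsec::second}. The first and third cases follow from~\cite[Proposition~2.12]{CHW26}, and the second case with $k=2$ is part of~\cite[Theorem~1.5]{CHW26}. The resonances with $k\ge3$ are new. The kernel that appears in the proof is, by Feigin, Schechtman and Varchenko~\cite{FSV}, a space of $\widehat{\mathfrak{sl}}_2$ conformal blocks of level $k-2$, and the dimension could also be deduced from their theorem. We use Temperley--Lieb modules instead, because they handle the third Ward identity as well.

\subsection{Third Ward identity}
The M\"obius-covariant solutions form the space
\[
\Mob_n=\big\{\Z\in\Sol_n^{(0;0;\xi_0)}:\LW\Z=0\big\},\qquad\text{where }\xi_0=-n\big(3-\tfrac\kappa2\big)\text{ for either parity of }n.
\]

\begin{theorem}\label{thm::third}
Fix $n\ge2$ and $\kappa>0$.
\begin{itemize}
\item If $n=2N$, then $\dim\Mob_n=\Cat_N$. The third Ward identity follows from the first two, that is $\Mob_n=\Sol_n^{(0;0;\xi_0)}$, if and only if $\kappa\notin\{4k:2\le k\le N\}$.
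\item If $n$ is odd, then $\dim\Mob_n=\A^{(k)}_{n,k-2}$ when $\kappa=2k$ with $k$ odd and $3\le k\le n+2$. For all other $\kappa$, we have $\Mob_n=\{0\}$.
\end{itemize}
\end{theorem}

We prove Theorem~\ref{thm::third} in Section~\ref{subsec::third}. The Catalan formula is due to~\cite{FK15} for $\kappa<8$ under a growth bound, and to~\cite{CHW26} for $\kappa\le8$ without it. The difficult new values are $\kappa=12,16,\ldots$. For these, the Jordan blocks and the Catalan number are what the logarithmic Virasoro fusion rules of McRae and Yang~\cite{MY20} suggest. Their results concern intertwining operators, and we do not use them.

\paragraph*{Outline.}
Section~\ref{sec::PDE} studies solutions near collisions and at infinity. Section~\ref{sec::positive} contains the maximum principle and the proof of Theorem~\ref{thm::cone}. Section~\ref{sec::Ward} proves Theorems~\ref{thm::second} and~\ref{thm::third}.

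\section{Analysis on the boundary behavior}\label{sec::PDE}
We fix $\lambda\ge0$ and write
\[
\theta=\frac4\kappa,\quad a=\frac{\sqrt{2\lambda}}\kappa,\quad \Delta(x)=\prod_{i<j}(x_j-x_i),\quad \mu=\Delta^{2\theta},\quad d(x)=\min_j(x_{j+1}-x_j),\quad \rho=(1,2,\ldots,n).
\]
With $F=\Delta^{-2/\kappa}\Z$, the system~\eqref{BPZ} becomes
\begin{equation}\label{renorm}
\partial_j^2F+\theta\sum_{\ell\ne j}\frac{\partial_jF-\partial_\ell F}{x_j-x_\ell}=a^2F,\qquad1\le j\le n.
\end{equation}
We write $v\in(\R^2)^{\otimes n}$ in coordinates $v_S$, where $S\subset\{1,\ldots,n\}$ lists the factors carrying the second basis vector. Let $L_j$ act on the $j$th factor as $\left(\begin{smallmatrix}0&1\\a^2&0\end{smallmatrix}\right)$, and let $P_{ij}$ exchange two factors. The KZ system is
\begin{equation}\label{KZ}
\partial_jv=\Big(L_j+\theta\sum_{\ell\ne j}\frac{P_{j\ell}-I}{x_j-x_\ell}\Big)v,\qquad1\le j\le n.
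\end{equation}

\begin{proposition}[{\cite[Lemmas~2.4, 2.5, 2.11, 2.14 and~2.16]{CHW26}}]\label{prop::CHW}
Fix $\kappa>0$.
\begin{enumerate}
\item The system~\eqref{KZ} is compatible, and $v\mapsto F=v_\emptyset$ is an isomorphism from its solutions onto those of~\eqref{renorm}. Solutions are real analytic, and $\partial_jF=v_{\{j\}}$.
\item Let $\lambda=0$. For $p\in\Par_n$, let $K_p$ be the space of vectors in $\ker\sum_jL_j$ supported on sets of size $(n-p)/2$. Then $\dim K_p=\B_{n,p}$. For each $x$, the map $\Z\mapsto v(x)$ identifies $\Sol_n^{(0;0)}$ with $\bigoplus_pK_p$. Under this identification $\kappa\LE$ acts by
\begin{equation}\label{dilation}
w\longmapsto\xi_pw+\kappa Xw\quad\text{for }w\in K_p,\qquad\text{where }X=\sum_jx_jL_j:K_p\to K_{p+2}.
\end{equation}
\end{enumerate}
\end{proposition}

From now on, $\Z$, $F$ and $v$ always denote the same solution. For a function $u$ on $\X_n$, we use the spherical mean
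\[
m_u(r)=\int_{\{\omega\in\X_n:|\omega|=1\}}u(r\omega)\,\mu(\omega)\,\ud\omega.
\]

\subsection{A priori bounds}
Let $x\in\X_n$ and $y\in\overline{\X_n}$. No gap decreases along $x+ty$ for $t\ge0$, and~\eqref{KZ} gives
\begin{equation}\label{flow}
\frac{\ud}{\ud t}v(x+ty)=\Big(\sum_jy_jL_j+\theta\sum_{i<j}c_{ij}(t)(P_{ij}-I)\Big)v,\qquad c_{ij}(t)=\frac{y_j-y_i}{x_j-x_i+t(y_j-y_i)}\ge0.
\end{equation}
For $\kappa\le8$, put $h(s)=s^{2\theta}g(s)$. Thus $h(s)=s$ if $\kappa<8$, and $h(s)=s\log(\ee+1/s)$ if $\kappa=8$.

\begin{lemma}\label{lem::bound}
Fix $n\ge2$. There is $C_0=C_0(n,a)$ such that every solution satisfies
\begin{equation}\label{monotone}
\mu(x)\|v(x)\|\le\ee^{C_0|y|}\,\mu(x+y)\|v(x+y)\|,\qquad\text{for }x\in\X_n,\ y\in\overline{\X_n}.
\end{equation}
On each bounded subset of $\X_n$, the function $\mu\|v\|$ is bounded, and if $\kappa\le8$ then $\mu|F|\le C\,h(d)$.
\end{lemma}
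\begin{proof}
The matrix $P_{ij}-I$ is symmetric with eigenvalues $0$ and $-2$. Also $\sum_{i<j}c_{ij}=\frac\ud{\ud t}\log\Delta(x+ty)$. So~\eqref{flow} gives $\frac\ud{\ud t}\log(\mu\|v\|)\ge-C_0|y|$, which is~\eqref{monotone}. For bounded $x$, the point $x+\rho$ stays in a compact subset of $\X_n$. Taking $y=\rho$ thus shows that $\mu\|v\|$ is bounded.

Since $|\nabla F|\le\|v\|\le C/\mu$, integrating from $x+\rho$ to $x$ gives
\[
\mu(x)|F(x)|\le C\mu(x)+C\int_0^1\frac{\mu(x)}{\mu(x+t\rho)}\ud t\le Cd^{2\theta}+C\int_0^1\Big(\frac d{d+t}\Big)^{2\theta}\ud t.
\]
For $2\theta\ge1$, the right side is at most $Ch(d)$.
\end{proof}

\subsection{Fusion of two points}
\begin{lemma}\label{lem::fusion}
Fix $n\ge2$, $\kappa\in(0,8]$ and $\Z\in\Sol_n^{(\lambda)}$. In the notation of~\eqref{fusionrule}, the limit
\[
(\pi_j\Z)(\ddot x):=\lim_{x_j,x_{j+1}\to z}\frac{\Z(x)}{s^{2/\kappa}g(s)}
\]
exists, does not depend on $z$, and belongs to $\Sol_{n-2}^{(\lambda)}$. Moreover, $\pi_i\pi_j=\pi_{j-2}\pi_i$ for $j\ge i+2$.
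\end{lemma}
\begin{proof}
We use the coordinates $s$, $z=(x_j+x_{j+1})/2$ and $\ddot x$. All estimates are locally uniform in $(z,\ddot x)$. With $\Pi_\pm=(I\pm P_{j,j+1})/2$, the system~\eqref{KZ} gives
\[
\partial_sv=-\frac{2\theta}s\Pi_-v+Bv,
\]
where the matrix $B$ is continuous up to $s=0$. By Lemma~\ref{lem::bound} we have $v=O(s^{-2\theta})$. Hence
\begin{equation}\label{normal}
\partial_s(s^{2\theta}\Pi_-v)=O(1),\qquad\partial_s(\Pi_+v)=O(s^{-2\theta}).
\end{equation}
The second estimate gives $s^{2\theta}\Pi_+v=O(h(s))\to0$. So $s^{2\theta}v$ converges to a limit $w(z,\ddot x)$ with $P_{j,j+1}w=-w$. This limit is determined by the tensor $w'_S=w_{S\cup\{j\}}$ on the other $n-2$ factors.

Since $L_j$ is traceless, $(L_j+L_{j+1})w=0$. Since the antisymmetrizer vanishes on $(\R^2)^{\otimes3}$, we have $(P_{j\ell}+P_{j+1,\ell})w=w$ for $\ell\ne j,j+1$. The equations for $\partial_z=\partial_j+\partial_{j+1}$ and for $\partial_\ell$ have coefficients continuous up to $s=0$, so they pass to the limit:
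\[
\partial_zw'=-\sum_\ell\frac\theta{z-x_\ell}w',\qquad
\partial_\ell w'=\Big(L_\ell+\theta\sum_{m\ne\ell}\frac{P_{\ell m}-I}{x_\ell-x_m}-\frac\theta{x_\ell-z}\Big)w'.
\]
Here $\ell$ and $m$ avoid $j,j+1$. Thus $v'=\prod_\ell|x_\ell-z|^\theta\,w'$ does not depend on $z$ and solves~\eqref{KZ} with $n-2$ points.

Next, $\partial_sF=\frac12(v_{\{j+1\}}-v_{\{j\}})=-s^{-2\theta}(w'_\emptyset+o(1))$. As $2\theta\ge1$, integration gives $F/g(s)\to c\,w'_\emptyset$, with $c>0$ depending only on $\theta$. Multiplying by $\Delta^{2/\kappa}$, we get $\pi_j\Z=c\,\Delta(\ddot x)^{2/\kappa}v'_\emptyset$.

Finally, let $s$ and $s'$ be the gaps of two disjoint pairs, with projections $\Pi_-$ and $\Pi_-'$. By the above, both orders of fusion give the same explicit factor times an iterated limit of one component of $(ss')^{2\theta}\Pi_-\Pi'_-v$. Lemma~\ref{lem::bound} gives $v=O((ss')^{-2\theta})$. As in~\eqref{normal}, the function $(ss')^{2\theta}\Pi_-\Pi'_-v$ then has bounded derivatives in $s$ and in $s'$. So the two iterated limits agree.
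\end{proof}

By definition, $\pi_j$ preserves nonnegativity and commutes with translations. For $\lambda=0$ and $R>0$, we also have
\begin{equation}\label{scaling}
\pi_j[\Z(R\,\cdot)]=R^{1-6/\kappa}(\pi_j\Z)(R\,\cdot).
\end{equation}

\subsection{Behavior at infinity}
In this subsection $\lambda>0$. Write $v=\sum_\sigma f_\sigma\bigotimes_j(1,a\sigma_j)$, so that $F=\sum_\sigma f_\sigma$. In the coordinates $f$, the matrix $L_j$ is multiplication by $a\sigma_j$, and $P_{ij}$ exchanges $\sigma_i$ and $\sigma_j$. The system splits into \emph{sectors} according to the number $\rr$ of minus signs in $\sigma$. Sector $\rr$ is the space $\Sol_n^{(\lambda;\nu)}$ with $\nu=(n-2\rr)\sqrt{2\lambda}$.

Let $\sigma^\rr$ consist of $\rr$ minus signs followed by $n-\rr$ plus signs. These are the sequences without descents. Define $y^\rr\in\X_n$ by $y^\rr_j=2^j-3\cdot2^{\rr-1}$, so that $y_j^\rr$ has sign $\sigma^\rr_j$.

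\begin{lemma}\label{lem::infinity}
Fix $n\ge1$, $\kappa>0$ and $\lambda>0$.
\begin{enumerate}
\item For every solution and every $\rr$, the limit
\[
\Lambda^\rr\Z:=\lim_{t\to\infty}t^{\theta\rr(n-\rr)}\ee^{-at\langle\sigma^\rr,y^\rr\rangle}F(ty^\rr)
\]
exists. The functional $\Lambda^\rr$ vanishes on all sectors other than $\rr$.
\item Sector $\rr$ contains a positive solution $\Z^\rr$ with $\Lambda^\rr\Z^\rr=1$.
\item If $n\ge2$ and $\Lambda^\rr\Z=0$ for all $\rr$, then $m_{|F|}(r)=O(\ee^{br})$ as $r\to\infty$, for some $b<a\sqrt n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Along the ray through $y\in\X_n$, we have
\begin{equation}\label{ray}
\frac\ud{\ud t}f(ty)=\Big(a\operatorname{diag}\langle\sigma,y\rangle+\frac\theta t\sum_{i<j}(P_{ij}-I)\Big)f(ty).
\end{equation}
In sector $\rr$, the diagonal entries of $\sum_{i<j}(P_{ij}-I)$ equal $-\rr(n-\rr)$. Call $y$ generic if the numbers $\langle\sigma,y\rangle$ are distinct within each sector. For generic $y$, Levinson's theorem~\cite[Chapter~3, Theorem~8.1]{CL55} gives a basis of solutions of~\eqref{ray} in sector $\rr$ of the form
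\begin{equation}\label{Levinson}
t^{-\theta\rr(n-\rr)}\ee^{at\langle\sigma,y\rangle}(e_\sigma+o(1)),
\end{equation}
where $e_\sigma$ is the coordinate vector. The point $y^\rr$ is generic, and $\sigma^\rr$ is the unique maximizer of $\langle\sigma,y^\rr\rangle$ over all of $\{\pm1\}^n$. So the limit exists, and it is the coefficient of the solution~\eqref{Levinson} with $\sigma=\sigma^\rr$.

(2) In the coordinates $f$, the matrix in~\eqref{flow} has nonnegative off-diagonal entries. Hence the solution in sector $\rr$ with $f(\rho/k)=(1,\ldots,1)$ has nonnegative entries on $\{d\ge1/k\}$. Normalize these solutions in the finite-dimensional solution space, and take a subsequential limit as $k\to\infty$. We get a nonzero solution with nonnegative entries on $\X_n$. Since $f(x)\ne0$ for all $x$, we have $F>0$. (One could also use the Dunkl kernel, which is positive by~\cite{Ros99}.)

By~\eqref{ray}, the function $t^{\theta\rr(n-\rr)}\ee^{-at\langle\sigma^\rr,y^\rr\rangle}f_{\sigma^\rr}(ty^\rr)$ is nondecreasing. It is not identically zero. Indeed, if $f_\sigma$ vanishes on the ray, then~\eqref{ray} and nonnegativity make $f_{\sigma'}$ vanish there for every transposition $\sigma'$ of $\sigma$, and so $f=0$. Hence $\Lambda^\rr\Z>0$, and we normalize.

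(3) We may assume that $\Z\ne0$ lies in one sector $\rr$. Put $\chi(y)=\limsup_{t\to\infty}t^{-1}\log\|v(ty)\|$. If $Q\subset\X_n$ is compact and convex, the coefficients of~\eqref{KZ} are bounded on $tQ$, uniformly in $t\ge1$. So $\chi$ is Lipschitz on $Q$. By~\eqref{Levinson}, for generic $y$ we have $\chi(y)=a\langle\sigma,y\rangle$ for some $\sigma$ in the sector. By continuity this holds for all $y\in\X_n$.

For every $y\in\X_n$, the sequence $\sigma^\rr$ is the unique maximizer of $\langle\sigma,y\rangle$ in its sector. So the set $\{y:\chi(y)=a\langle\sigma^\rr,y\rangle\}$ is open and closed in $\X_n$. It does not contain $y^\rr$, because $\Lambda^\rr\Z=0$. It is therefore empty. Any other $\sigma$ in the sector has a descent $j$, and $y_j-y_{j+1}<0$. By Cauchy--Schwarz,
\[
\chi(y)\le a\sqrt{n-2}\,|y|,\qquad\text{for }y\in\X_n.
\]
Fix $\epsilon>0$. For each unit vector $\omega\in\overline{\X_n}$, there is $y\in\X_n$ with $y-\omega\in\X_n$ and $|y-\omega|<\epsilon$. These conditions are open in $\omega$, so finitely many points $y$ suffice. By~\eqref{monotone} and the homogeneity of $\mu$, for unit $\omega\in\X_n$ and $r\ge1$,
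\[
\mu(\omega)|F(r\omega)|\le\ee^{C_0\epsilon r}\mu(y)\|v(ry)\|\le C\exp\big(r\,[C_0\epsilon+a\sqrt{n-2}\,(1+\epsilon)+\epsilon]\big).
\]
For small $\epsilon$, the rate is less than $a\sqrt n$.
\end{proof}

\section{Maximum principle and positive solutions}\label{sec::positive}
Throughout this section, $\kappa\in(0,8]$, so that $2\theta\ge1$. Summing the equations~\eqref{renorm} gives
\begin{equation}\label{Dyson}
\LL F=na^2F,\qquad\text{where }\LL=\mu^{-1}\operatorname{div}(\mu\nabla\,\cdot\,).
\end{equation}
On radial functions, $\LL\varphi=\varphi''+(D-1)\varphi'/r$, where $D=n+\theta n(n-1)$. We write $F_-=\max(-F,0)$. By Lemma~\ref{lem::bound}, the means $m_{|F|}$ and $m_{F_-}$ are finite and continuous on $(0,\infty)$.

\begin{proposition}\label{prop::max}
Fix $n\ge2$. Suppose that $\Z\in\Sol_n^{(\lambda)}$ satisfies $\pi_j\Z\ge0$ for all $j$.
\begin{enumerate}
\item If $\lambda=0$, then $m_{F_-}$ is nondecreasing.
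\item If $\lambda>0$ and $m_{F_-}(r)=O(\ee^{br})$ as $r\to\infty$ for some $b<a\sqrt n$, then $\Z\ge0$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop::max}}
\begin{proof}
Write $u=F_-$. First, we show that
\begin{equation}\label{sub}
\int_{\X_n}u\,(\LL\varphi-na^2\varphi)\,\mu\,\ud x\ge0\qquad\text{for every radial }\varphi\in C_c^\infty(\R^n)\text{ with }\varphi\ge0.
\end{equation}
The inequality holds for every nonnegative $\varphi\in C_c^\infty(\X_n)$. This is Kato's inequality~\cite{Kat72}: apply $\LL$ to the convex function $\frac12(\sqrt{F^2+\delta}-F)$ of $F$, use~\eqref{Dyson}, and let $\delta\to0$. The point is that the boundary of $\X_n$ does not contribute.

Let $\varphi$ be as in~\eqref{sub}, supported in $\{|x|\le R\}$. Let $\eta:\R\to[0,1]$ be smooth, with $\eta=0$ on $(-\infty,-2]$ and $\eta=1$ on $[-1,\infty)$. For $T\ge1$, put $\chi_T=\eta(T^{-1}\log\Delta)$. Then $\varphi\chi_T\in C_c^\infty(\X_n)$, and on its support $d\ge c\,\ee^{-2T}$. The Vandermonde determinant $\Delta$ is harmonic, so $\LL\log\Delta=(2\theta-1)|\nabla\log\Delta|^2$. Therefore
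\[
\LL\chi_T=\big(T^{-2}\eta''+(2\theta-1)T^{-1}\eta'\big)|\nabla\log\Delta|^2,\qquad\text{and}\qquad|\nabla\log\Delta|\le C/d.
\]
On the support of $\varphi\chi_T$, we obtain
\[
|\nabla\chi_T|+|\LL\chi_T|\le\frac C{T\,d\,h(d)}.
\]
For $\kappa=8$, this uses $2\theta-1=0$ and $\log(\ee+1/d)\le CT$.

Let $\phi_j(s)$ be the integral of $\mu u/h(s)$ over the slice $\{x\in\X_n:x_{j+1}-x_j=d(x)=s,\ |x|\le R\}$, in the coordinates $(z,\ddot x)$. By Lemma~\ref{lem::bound}, the integrand is bounded. By Lemma~\ref{lem::fusion}, as $s\to0$, the function $\mu F/h(s)$ converges pointwise to a positive multiple of $\pi_j\Z\ge0$. So the integrand tends to zero, and $\phi_j$ is a bounded function with $\phi_j(0+)=0$. Consequently,
\[
\int u\,\big|\LL(\varphi\chi_T)-\chi_T\LL\varphi\big|\,\mu\,\ud x\le\frac CT\sum_j\int_{c\ee^{-2T}}^{2R}\phi_j(s)\frac{\ud s}s\longrightarrow0\qquad\text{as }T\to\infty.
\]
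Since $\mu u$ and $\LL\varphi$ are bounded on the support of $\varphi$, Kato's inequality for $\varphi\chi_T$ gives~\eqref{sub} in the limit.

\medbreak
Second, let $\lambda=0$. For nonnegative $\psi\in C_c^\infty(0,\infty)$, take $\varphi(r)=\int_r^\infty\psi(t)t^{1-D}\ud t$. This function is nonnegative, compactly supported and constant near $0$, and $r^{D-1}\LL\varphi=-\psi'$. So~\eqref{sub} reads $\int m_u\psi'\,\ud r\le0$. Hence $m_u$ is nondecreasing.

\medbreak
Third, let $\lambda>0$. Choose $b'>0$ with $b<b'<a\sqrt n$, and take $\varphi=\exp(-b'\sqrt{1+r^2})$. Then $\varphi'\le0$ and $\varphi''\le b'^2\varphi$, so $\LL\varphi-na^2\varphi\le-(na^2-b'^2)\varphi<0$. The bound on $m_u$ allows us to cut off $\varphi$ at radius $R$ and let $R\to\infty$ in~\eqref{sub}. We get $\int u\varphi\mu\,\ud x\le0$, so $u=0$.
\end{proof}

\subsection{Degenerate case}
For $\lambda=0$, the solution space of~\eqref{renorm} contains the constants, and it is invariant under $\LT$ and under dilations. By analyticity, $\|F\|_*=\int_1^2m_{|F|}(r)\,\ud r$ is a norm on it. Proposition~\ref{prop::max}(1) has the following consequence:
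\begin{equation}\label{criterion}
\text{if all $\pi_j\Z\ge0$, and $\|F(R\,\cdot)-c\|_*\to0$ as $R\to\infty$ for a constant $c\ge0$, then $\Z\ge0$.}
\end{equation}
Indeed, $F_-\le|F-c|$, so the nondecreasing function $m_{F_-}$ has lower limit zero at infinity.

\begin{lemma}\label{lem::Liouville}
Every nonnegative $\Z\in\Sol_n^{(0)}$ is translation invariant.
\end{lemma}
\begin{proof}
We use induction on $n$. The case $n=0$ is trivial, and for $n=1$ the solutions are affine functions on $\R$. Let $n\ge2$. Each $\pi_j\Z$ is nonnegative, hence translation invariant. Therefore $\pi_j(\LT\Z)=0$ for all $j$.

For $M>0$, the solution $F-M$ has the same fusions as $F$, because $g(0+)=\infty$. By Proposition~\ref{prop::max}(1), the mean of $(F-M)_-=M-\min(F,M)$ is nondecreasing. So the mean of $\min(F,M)$ is nonincreasing. Letting $M\to\infty$, we see that $m_F$ is nonincreasing. Thus $\|F(R\,\cdot)\|_*$ is bounded for $R\ge1$. As $\LT$ is a linear operator on a finite-dimensional space,
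\[
\|(\LT F)(R\,\cdot)\|_*=R^{-1}\|\LT[F(R\,\cdot)]\|_*\longrightarrow0.
\]
Applying~\eqref{criterion} to $\pm\LT\Z$ gives $\LT\Z=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm::cone}}
For $\sigma\in\{\pm1\}^n$, we define a map $\pi_\sigma$ recursively. It is the identity if $\sigma$ has no descent, and it is $\pi_{\sigma/j}\circ\pi_j$ if $j$ is a descent. Two descents occupy disjoint positions. By Lemma~\ref{lem::fusion} and induction, the result does not depend on the choice of $j$.

Let $\HH_n=\Sol_n^{(\lambda)}$ if $\lambda>0$, and $\HH_n=\Sol_n^{(0;0)}$ if $\lambda=0$ and $\kappa<8$. If $\lambda=0$ and $\kappa=8$, let $\HH_n$ be the common kernel in $\Sol_n^{(0;0)}$ of the linear functionals $\pi_\sigma$, where $\sigma$ runs over the ballot sequences with $p(\sigma)=0$. In particular $\HH_0=\{0\}$ in this case. In all cases,
\begin{equation}\label{count}
\dim\HH_n\ge\#\Sigma_n,\qquad\pi_j\HH_n\subset\HH_{n-2}.
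\end{equation}

For $\lambda=0$ and $\Z\in\HH_n$, we claim that $F(R\,\cdot)$ converges to a constant as $R\to\infty$. We denote this constant by $\Lambda^0\Z$. The claim is trivial for $n\le1$. For $n\ge2$, by~\eqref{dilation}, the eigenvalues of $\LE$ acting on the functions $F$ are
\[
\frac{\xi_p-\xi_n}\kappa=-\frac{(n-p)(n+p+2-\kappa/2)}\kappa,\qquad p\in\Par_n.
\]
The value $p=n$ has multiplicity one and corresponds to the constants. The other eigenvalues are negative, unless $(n,\kappa)=(2,8)$. In that case $F=c+c'\log(x_2-x_1)$, and $\Z\in\HH_2$ means $c'=0$. This proves the claim.

Deleting descents reduces any $\sigma\in\Sigma_n$ to a sequence of the form $\sigma^\rr$, of some length $n'\le n$, with $\rr=0$ when $\lambda=0$. We define
\[
\Lambda_\sigma=\Lambda^\rr\circ\pi_\sigma:\HH_n\to\R,
\]
where $\Lambda^\rr$ is the functional for $n'$ points, and is the identity of $\R$ if $n'=0$. Then $\Lambda_\sigma=\Lambda_{\sigma/j}\circ\pi_j$ for every descent $j$ of $\sigma$.

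\begin{proposition}\label{prop::dual}
Fix $n\ge1$. A solution $\Z\in\Sol_n^{(\lambda)}$ is nonnegative if and only if $\Z\in\HH_n$ and $\Lambda_\sigma\Z\ge0$ for all $\sigma\in\Sigma_n$.
\end{proposition}
\begin{proof}
Suppose $\Z\ge0$. If $\lambda=0$, then $\Z\in\Sol_n^{(0;0)}$ by Lemma~\ref{lem::Liouville}. If also $\kappa=8$ and $n$ is even, then any $n/2-1$ fusions turn $\Z$ into a nonnegative solution with $F=c+c'\log(x_2-x_1)$. This forces $c'=0$, so one more fusion gives zero. Hence $\Z\in\HH_n$ in all cases. Each $\Lambda_\sigma\Z$ is an iterated limit of positive multiples of values of $\Z$, so it is nonnegative.

We prove the converse by induction on $n$. It is trivial for $n=0$. For $n=1$, we have $F=(\Lambda^0\Z)\ee^{ax}+(\Lambda^1\Z)\ee^{-ax}$ if $\lambda>0$, and $F=\Lambda^0\Z$ if $\lambda=0$. Let $n\ge2$. Every element of $\Sigma_{n-2}$ equals $\sigma/j$ for some $\sigma\in\Sigma_n$ with a descent at $j$. So $\pi_j\Z\in\HH_{n-2}$ satisfies the hypothesis, and $\pi_j\Z\ge0$ for all $j$.
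\begin{itemize}
\item If $\lambda=0$, then $F(R\,\cdot)\to\Lambda^0\Z\ge0$, and~\eqref{criterion} gives $\Z\ge0$.
\item If $\lambda>0$, put $\widetilde\Z=\Z-\sum_\rr(\Lambda^\rr\Z)\Z^\rr$, with $\Z^\rr$ from Lemma~\ref{lem::infinity}. All $\Lambda^\rr$ vanish on $\widetilde\Z$. Since $\Lambda^\rr\Z\ge0$ and $\Z^\rr>0$, we have $F_-\le|\widetilde F|$. Lemma~\ref{lem::infinity}(3) and Proposition~\ref{prop::max}(2) give $\Z\ge0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::cone}]
If $\Z\in\HH_n$ and all $\Lambda_\sigma\Z$ vanish, then $\pm\Z\ge0$ by Proposition~\ref{prop::dual}, so $\Z=0$. Together with~\eqref{count}, this shows that $(\Lambda_\sigma)_{\sigma\in\Sigma_n}$ is a basis of the dual of $\HH_n$. Let $(\Z_\sigma)$ be the dual basis. Then~\eqref{cone} is a restatement of Proposition~\ref{prop::dual}. Each $\Z_\sigma$ is nonnegative and nonzero, so it is strictly positive by the strong maximum principle for~\eqref{Dyson}. The identity $\Lambda_{\sigma/j}\circ\pi_j=\Lambda_\sigma$ gives~\eqref{fusionrule}.

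Translating all points by $t$ multiplies $\Lambda_\sigma\Z$ by $\ee^{atp(\sigma)}$. Indeed, translations commute with fusions, deleting a descent preserves $p(\sigma)$, and $\Lambda^\rr$ only sees sector $\rr$. For $\lambda=0$ and $p=p(\sigma)$, by~\eqref{scaling}, replacing $\Z$ by $\Z(R\,\cdot)$ multiplies $\Lambda_\sigma\Z$ by
\[
R^{(1-6/\kappa)(n-p)/2}\,R^{p(p-1)/\kappa}=R^{\xi_p/\kappa}.
\]
The dual basis vector $\Z_\sigma$ has the same eigenvalues. This gives the Ward identities.
\end{proof}

\section{Analysis on the Ward identities}\label{sec::Ward}
In this section $\kappa>0$ is arbitrary and $\lambda=0$. We complexify all spaces, which does not change dimensions.

\subsection{Monodromy}
The system~\eqref{KZ} is holomorphic and compatible on the space of $n$ distinct complex points. It is invariant under simultaneous permutations of the variables and the tensor factors. So the braid group acts on its solutions, by analytic continuation followed by relabeling. For $F=v_\emptyset$, the relabeling only permutes the variables. In terms of $F$, the three Ward operators are
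\[
\LT,\qquad\LE+\frac{n(n-1)}\kappa,\qquad\LW+\frac{2(n-1)}\kappa\sum_jx_j.
\]
They are symmetric and have polynomial coefficients, so they commute with the braid group.

Let $\LK_p$ be the braid group module of $K_p$-valued solutions of~\eqref{KZ} with the terms $L_j$ removed. Let $\mathcal F_p\subset\Sol_n^{(0;0)}$ consist of the solutions with values in $\bigoplus_{p'\ge p}K_{p'}$. The matrices $L_j$ lower $|S|$ and the $P_{ij}$ preserve it. Hence $\mathcal F_p$ is a submodule, and taking the $K_p$-component identifies $\mathcal F_p/\mathcal F_{p+2}$ with $\LK_p$. By~\eqref{dilation}, $\kappa\LE$ acts on this quotient as $\xi_p$. We conclude:
\begin{equation}\label{filtration}
\text{the generalized $\xi$-eigenspace of $\kappa\LE$ is filtered by the modules $\LK_p$ with $\xi_p=\xi$.}
\end{equation}

\begin{proposition}\label{prop::TL}
Suppose that $t=\ee^{-2\pi\mathrm i\theta}$ has finite order $k\ge2$. There are braid group modules $\I_p$, $p\in\Par_n$, which are irreducible and pairwise non-isomorphic, except that $\I_0=0$ when $k=2$, with the following property. If $k$ does not divide $p+1$, then the composition factors of $\LK_p$ are $\I_p$ and $\I_{p^+}$, each once. Here $p^++1$ is the reflection of $p+1$ in the next larger multiple of $k$, and $\I_{p^+}=0$ if $p^+>n$.
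\end{proposition}
\begin{proof}
This combines two known results. By Schur--Weyl duality, $K_p$ is the irreducible $S_n$-module of shape $(\frac{n+p}2,\frac{n-p}2)$. The local exponents at a collision are $0$ on symmetric tensors and $-2\theta$ on antisymmetric ones. So for small $\theta\ne0$, the braid generators act on $\LK_p$ with eigenvalues $1$ and $-t$, and $\LK_p$ is the Hecke algebra module of the same shape~\cite{Koh87}. This is the Temperley--Lieb standard module with $p$ defects and loop weight $t^{1/2}+t^{-1/2}$. In both modules, the trace of any braid is an entire function of $\theta$. The traces thus agree for all $\theta$, and by the Brauer--Nesbitt theorem so do the composition factors. For standard modules, the statement is proved in~\cite[Sections~7--8]{RS14}; see also~\cite[Section~2]{BRS18}.
\end{proof}

In particular, $\dim\I_p+\dim\I_{p^+}=\B_{n,p}$. Iterating this and using the reflection principle for walks in a strip, we get
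\begin{equation}\label{dimI}
\dim\I_p=\sum_{i\ge0}\big(\B_{n,\,2ik+p}-\B_{n,\,2(i+1)k-2-p}\big)=\A^{(k)}_{n,p},\qquad\text{for }p\in\Par_n,\ p\le k-2.
\end{equation}
We will use the following observation three times. Suppose that two modules have only one composition factor $\I$ in common, and that it occurs once in the second. Then every nonzero module map from the first to the second has rank $\dim\I$.

\subsection{Subspaces selected by the second Ward identity}\label{subsec::second}
\begin{proof}[Proof of Theorem~\ref{thm::second}]
The first and third cases follow from~\eqref{filtration}. Suppose $\xi=\xi_p=\xi_{p'}$ with $p<p'$, so that $\kappa=4k$ and $p+p'=2k-2$. Then $t$ has order $k$, and $p^+=p'$. By~\eqref{filtration}, the generalized eigenspace has a submodule $\LK_{p'}$ with quotient $\LK_p$. The operator $\kappa\LE-\xi$ vanishes on both. So its square is zero, and it induces a module map
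\[
\Phi:\LK_p\to\LK_{p'}
\]
whose rank is the number of Jordan blocks of size two.

We show that $\Phi\ne0$. Otherwise, every $w_0\in K_p$ is the first component of an eigenvector $\sum_{i\ge0}w_i$ of~\eqref{dilation}, with $w_i\in K_{p+2i}$. This means
\[
(\xi_{p+2i}-\xi)w_i+\kappa Xw_{i-1}=0,\qquad\text{for }i\ge1.
\]
Put $r=(p'-p)/2$. For $i<r$, the vector $w_i$ is a nonzero constant times $X^iw_0$. The equation for $i=r$ then gives $X^rw_0=0$. Now identify a vector $w$ with the polynomial $\sum_Sw_S\prod_{j\in S}\epsilon_j$, so that $L_j=\partial/\partial\epsilon_j$. With $m=(n-p)/2$, take $w_0=\prod_{i=1}^m(\epsilon_{2i}-\epsilon_{2i-1})\in K_p$. Then
\[
X^mw_0=m!\prod_{i=1}^m(x_{2i}-x_{2i-1})\ne0.
\]
Since $r\le m$, this is a contradiction.

By Proposition~\ref{prop::TL}, the factors of $\LK_p$ are $\I_p,\I_{p'}$, and those of $\LK_{p'}$ are $\I_{p'},\I_{p+2k}$. Hence, by~\eqref{dimI},
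\[
\operatorname{rank}\Phi=\dim\I_{p'}=\B_{n,p}-\A^{(k)}_{n,p}>0.
\]
The eigenspace has dimension $\B_{n,p}+\B_{n,p'}-\operatorname{rank}\Phi=\B_{n,p'}+\A^{(k)}_{n,p}$.
\end{proof}

\subsection{Subspaces selected by the third Ward identity}\label{subsec::third}
A direct calculation gives, for every $\kappa$,
\[
[\LD_j,\LW]=4x_j\LD_j+6\LT,\qquad[\LT,\LW]=2(\LE+n\bb),\qquad[\LE,\LW]=\LW.
\]
Since $\xi_0=-\kappa n\bb$, we obtain a map of braid group modules
\begin{equation}\label{Wmap}
\LW:\Sol_n^{(0;0;\xi_0)}\longrightarrow\Sol_n^{(0;0;\xi_0+\kappa)},
\end{equation}
whose kernel is $\Mob_n$. For $p\ge0$, we have
\begin{equation}\label{levels}
\xi_p=\xi_0\iff p\in\{0,\tfrac\kappa2-2\},\qquad\qquad\xi_p=\xi_0+\kappa\iff p=\tfrac\kappa2.
\end{equation}
Proposition~\ref{prop::TL} will determine the rank of~\eqref{Wmap} once we know that this map is nonzero. For that, we send one point to infinity.

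\begin{lemma}\label{lem::drop}
For $n\ge3$, the space $\Mob_n$ embeds linearly in $\Sol_{n-1}^{(0;0;\xi')}$, where $\xi'=-(n-2)(3-\frac\kappa2)$. For $n-1$ points, we have $\xi_p=\xi'$ if and only if $p\in\{1,\frac\kappa2-3\}$.
\end{lemma}
\begin{proof}
Let $\Z\in\Mob_n$ and $\varphi_s(x)=x/(1+sx)$. Integrating $\LW\Z=0$ along this flow gives
\[
\Z(x)=\prod_j(1+sx_j)^{-2\bb}\;\Z(\varphi_s(x_1),\ldots,\varphi_s(x_n)),\qquad\text{for $s>0$ with $1+sx_1>0$.}
\]
Write $x=(x',1/\epsilon)$. Then
\[
G(x',\epsilon):=\epsilon^{-2\bb}\Z(x',1/\epsilon)=(s+\epsilon)^{-2\bb}\prod_{j<n}(1+sx_j)^{-2\bb}\;\Z\Big(\varphi_s(x'),\frac1{s+\epsilon}\Big)
\]
is smooth up to $\epsilon=0$, and $\epsilon^{-2\bb}x_n\partial_n\Z\to-2\bb\,G(x',0)$. Multiply the BPZ equations with $j<n$ and the first two Ward identities by $\epsilon^{-2\bb}$, and let $\epsilon\to0$. We find that $G(\cdot,0)$ solves the BPZ system with $n-1$ points, is translation invariant, and is homogeneous of degree $(2-n)\bb=\xi'/\kappa$. If $G(\cdot,0)=0$, then varying $x'$ and $s$ shows that $\Z$ vanishes on an open set, so $\Z=0$. The last assertion follows from $\xi_p-\xi'=(p-1)(p+3-\frac\kappa2)$.
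\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::third}]
First, let $n=2N$, so that $\B_{n,0}=\Cat_N$. If $\kappa$ is not a multiple of $4$, then by~\eqref{levels} the source of~\eqref{Wmap} has dimension $\B_{n,0}$ and the target is zero. The case $\kappa=4$ is contained in~\cite[Corollary~1.4]{CHW26}.

Let $\kappa=4k$ with $k\ge2$. Here $0^+=2k-2$, $(2k-2)^+=2k$ and $(2k)^+=4k-2$. Theorem~\ref{thm::second} and~\eqref{dimI} give
\begin{equation}\label{source}
\dim\Sol_n^{(0;0;\xi_0)}=\B_{n,2k-2}+\A^{(k)}_{n,0}=\B_{n,0}+\dim\I_{2k}.
\end{equation}
If $k>N$, then $\I_{2k}=0$ and the target of~\eqref{Wmap} is zero, so we are done.

Suppose $k\le N$. Lemma~\ref{lem::drop} and Theorem~\ref{thm::second} give
\[
\dim\Mob_n\le\B_{n-1,2k-3}+\A^{(k)}_{n,0}.
\]
For $k\ge3$, this uses $\A^{(k)}_{n-1,1}=\A^{(k)}_{n,0}$. For $k=2$, only $p=1$ contributes, and $\A^{(2)}_{n,0}=0$. We have $\B_{n,2k-2}=\B_{n-1,2k-3}+\B_{n-1,2k-1}$, and the last term is positive because $2k\le n$. Comparing with~\eqref{source}, we see that the map~\eqref{Wmap} is nonzero. By~\eqref{filtration}, the composition factors of its source are among $\I_0,\I_{2k-2},\I_{2k}$. Its target is $\LK_{2k}$, with factors $\I_{2k},\I_{4k-2}$. So its rank is $\dim\I_{2k}>0$, and~\eqref{source} gives $\dim\Mob_n=\B_{n,0}$.

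\medbreak
Second, let $n$ be odd. By~\eqref{levels}, the source of~\eqref{Wmap} is zero unless $\kappa=2k$ with $k$ odd and $3\le k\le n+2$. In that case $t=\ee^{-4\pi\mathrm i/k}$ has order $k$. The source is $\LK_{k-2}$, with factors $\I_{k-2},\I_k$. If $k=n+2$, the target is zero and $\Mob_n=\LK_{k-2}=\I_{k-2}$. If $k\le n$, the target is $\LK_k$, with factors $\I_k,\I_{3k-2}$. Lemma~\ref{lem::drop} gives
\[
\dim\Mob_n\le\B_{n-1,k-3}<\B_{n-1,k-3}+\B_{n-1,k-1}=\B_{n,k-2}.
\]
So the map~\eqref{Wmap} is nonzero, and its rank is $\dim\I_k$. In both cases $\dim\Mob_n=\dim\I_{k-2}=\A^{(k)}_{n,k-2}$.
\end{proof}

\end{document}
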